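# The exact cost of learning the alternative in Neyman–Pearson classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test a known distribution against an unknown one, using $n$ observations and $k$ training samples from the alternative, at an exponentially small level. Boroumand and Guillén i Fàbregas matched the error probabilities of the likelihood ratio test up to unspecified constants, provided $k/n$ exceeds a threshold that depends on the unknown alternative. We remove the threshold, treat every training length, and determine the optimal constant. For $k\to\infty$, the optimal ratio of the type-II error to that of the likelihood ratio test is an explicit product of $d-2$ factors, where $d$ is the alphabet size. One classifier attains this ratio for almost every alternative, and no classifier improves on it on a set of positive measure.

## 1. The problem and earlier results

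Let $\mathcal X$ be an alphabet of size $d\ge3$, and put $m=d-2$. Fix a distribution $P_0$ of full support, an exponent $E>0$, and levels $\varepsilon_n\in(0,1)$ with
$$\log\varepsilon_n=-nE+o(\sqrt n).$$
The unknown alternative $P$ lies in
$$\mathcal A=\{P\text{ of full support}: D(P\|P_0)>E\}.$$
If $D(P\|P_0)\le E$, no test has a positive type-II exponent.

A classifier $\phi:\mathcal X^n\times\mathcal X^k\to[0,1]$ gives the probability of rejecting $P_0$. Its errors are
$$\mathrm{err}_0(\phi,P)=\mathbb E_{P_0^n\times P^k}\,\phi,\qquad \mathrm{err}_1(\phi,P)=\mathbb E_{P^n\times P^k}(1-\phi).$$

For $P\in\mathcal A$ there is a unique $s\in(0,1)$ such that the distribution $Q\propto P_0^{1-s}P^s$ satisfies $D(Q\|P_0)=E$. Put
$$\rho=\frac{1-s}{s},\qquad f=\log\frac Q{P_0},\qquad V=\operatorname{Var}_Qf,\qquad E_1=D(Q\|P).$$
These quantities are smooth in $P$ by the implicit function theorem. We write $s_R,Q_R,\dots$ when the alternative is $R$. Note that
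$$P_0=Qe^{-f},\qquad P=Qe^{\rho(f-E)-E_1}.\tag{1}$$

Call $P$ *nonlattice* if the differences $f(x)-f(y)$ generate a dense subgroup of $\mathbb R$. These differences are proportional to those of $\log(P/P_0)$, so Lebesgue-almost every $P$ is nonlattice.

### The benchmark

Let $\beta_n^*(P)$ be the least type-II error at level $\varepsilon_n$ when $P$ is known, and define
$$\beta_n(P)=\rho^{-1}(2\pi nV)^{-1/(2s)}(\varepsilon_ne^{nE})^{-\rho}e^{-nE_1}.$$
It is classical [9] that $\beta_n^*\sim\beta_n$ for nonlattice $P$, and that $\beta_n^*\asymp\beta_n$ for all $P\in\mathcal A$.

To recall why, let $Y=\sum_{i\le n}(f(x_i)-E)$. In the nonlattice case, Stone's local limit theorem [10] states that for fixed $h>0$,
$$\sqrt{2\pi nV}\,Q^n(t\le Y<t+h)=he^{-t^2/(2nV)}+o(1)$$
uniformly in $t$. By (1), for $t=o(\sqrt n)$ the test $\{Y>t\}$ has errors asymptotic to $e^{-nE-t}/\sqrt{2\pi nV}$ and $e^{-nE_1+\rho t}/(\rho\sqrt{2\pi nV})$. Eliminating $t$ gives $\beta_n$. The lattice local limit theorem gives the same orders.

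### Previous results

Hoeffding's test [2] attains the exponents $(E,E_1)$ without training, but for $d\ge3$ it loses a power of $n$.

To my knowledge, the best result with training is that of Boroumand and Guillén i Fàbregas [1, Theorems 1–3]. For $k=\alpha n$, their classifier has
$$\mathrm{err}_0=O(n^{-1/2}e^{-nE}),\qquad \mathrm{err}_1=O(n^{-1/2}e^{-nE_1}),\tag{2}$$
provided $\alpha$ exceeds a threshold depending on $P$ and on a tuning parameter. They bound this threshold from both sides, and note that for small $\alpha$ their classifier loses even the exponent. They do not identify the constants in (2), and their lower bound on $\alpha$ concerns only their own classifier.

Other refined results address different settings:

- Kallenberg [3] and Harsha, Ravi and Koch [4] analyse particular tests without training.
- Huang and Moulin [5] treat finitely many known alternatives.
- Vera-Sigüenza and Esposito [6] find the polynomial order of the worst-case error over known convex classes.
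- Bell and Kochman [7] find minimax tests with training, for local alternatives and error probabilities that do not vanish.

## 2. Results

Define
$$H=\Big\{v\in\mathbb R^{\mathcal X}:\sum_xv(x)=0\Big\},\qquad W=\{v\in H:v\cdot f=0\},\qquad \langle v,w\rangle_R=\sum_x\frac{v(x)w(x)}{R(x)}.$$
The space $W$ has dimension $m$. Let $\mu_1,\dots,\mu_m$ be the eigenvalues of the form $\|\cdot\|_P^2$ relative to $\|\cdot\|_Q^2$ on $W$. They lie between $\min_x Q(x)/P(x)$ and $\max_x Q(x)/P(x)$. Put
$$\boxed{\ \Gamma_{n,k}(P)=\prod_{j=1}^{d-2}\Big(1+s\mu_j\,\frac nk\Big)^{\frac{1-s}{2s}}.\ }$$

### The classifier

Let $T$ and $\hat P$ be the types of the observation and of the training sequence. Let $p_R(T)$ be the probability that $n$ samples from $R$ have type $T$, and write $p_0=p_{P_0}$. Put $\kappa=\min(n,k)$. For $R\in\mathcal A$ and $v\in H$, define
$$A_R(v)=\max_{w\in W_R}\Big\{2\langle v,w\rangle_{Q_R}-\frac1n\|w\|_{Q_R}^2-\frac{s_R}k\|w\|_R^2\Big\}+\kappa\,(v\cdot f_R)^2 .$$
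If $\hat P\in\mathcal A$, put $\hat Q=Q_{\hat P}$ and
$$q(T)=\min\{\tfrac12A_{\hat P}(T-\hat Q),\ m\log\kappa\}.$$
Otherwise put $q\equiv0$.

The classifier $\phi^\star$ rejects when $-\log p_0(T)-q(T)$ exceeds a threshold. For each $\hat P$, this is the smallest threshold whose rejection probability under $P_0^n$ is at most $\varepsilon_n$. Thus $\phi^\star$ is deterministic, does not depend on $P$, and has level $\varepsilon_n$ for every training sequence.

**Theorem 1 (achievability).** Let $k=k_n\ge1$ be any sequence and let $P\in\mathcal A$. Then
$$\mathrm{err}_1(\phi^\star,P)=O\big(\Gamma_{n,k}(P)\beta_n(P)\big).$$
If $k\to\infty$ and $P$ is nonlattice, then
$$\mathrm{err}_1(\phi^\star,P)=(1+o(1))\,\Gamma_{n,k}(P)\,\beta_n(P).$$

**Theorem 2 (converse).** Let $\mathcal B\subset\mathcal A$ have positive Lebesgue measure. Let $\phi_n$ be any classifiers with $\mathrm{err}_0(\phi_n,P)\le\varepsilon_n$ for all $P\in\mathcal B$. If $k\to\infty$, then
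$$\liminf_{n\to\infty}\ \sup_{P\in\mathcal B}\ \frac{\mathrm{err}_1(\phi_n,P)}{\Gamma_{n,k}(P)\beta_n(P)}\ \ge\ 1,\tag{3}$$
and the ratio has $\limsup$ at least $1$ for almost every $P\in\mathcal B$. For an arbitrary sequence $k_n\ge1$, the left side of (3) is positive.

The converse allows randomization and constrains the level only on average over the training sequence. An exceptional set is unavoidable, since a classifier can simply guess $P$. Comparing a universal test with the optimal test through a ratio of errors follows Feder and Merhav [8].

**Corollary 3.**

1. If $\liminf k/n>0$, one sequence of classifiers satisfies (2) for every $P\in\mathcal A$.
2. If $\liminf k/n=0$, no sequence of classifiers satisfies (2) on a set of positive measure, even with constants depending on $P$.
3. At level $\varepsilon_n$, one can have $\mathrm{err}_1\sim\beta_n^*$ on a set of positive measure if and only if $k/n\to\infty$.

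So every $\alpha>0$ suffices in the main theorem of [1], and linear training length is necessary. For $k=\alpha n$, the optimal loss against the likelihood ratio test is exactly $\prod_j(1+s\mu_j/\alpha)^{\rho/2}$. For $1\le k\le n$, its order is $(n/k)^{m\rho/2}$. We do not claim an exact constant for bounded $k$ or for lattice $P$.

The idea behind the formula is as follows. Both errors come from types near the $m$-dimensional surface $D(T\|P_0)=E$. Distributing the type-I budget along this surface amounts to choosing a probability density on it, and the type-II error is the $\rho$-th moment of the reciprocal of that density. As in Campbell's coding theorem [11], the best choice is proportional to the $s$-th power of the relevant true density, which here is Gaussian. Combining Hoeffding's statistic with a distance determined by the training data is an idea from [1]. The form $A_R$ gives the optimal constant, and the cap $m\log\kappa$ protects against atypical training sequences.

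## 3. Preliminaries

Fix $P\in\mathcal A$. The letters $c,C$ denote positive constants independent of $n$ and $k$, and all estimates are for large $n$. We write $\varphi_S$ for the density of $N(0,S)$, and $\delta_x$ for the unit vector at $x$.

It suffices to argue along subsequences, so we assume
$$\kappa/n\to\tau_1,\qquad \kappa/k\to\tau_2,\qquad\text{where }\max(\tau_1,\tau_2)=1.$$

### 3.1 Local geometry

Choose letters $a,b$ with $\lambda:=f(a)-f(b)>0$. For a vector $v$, let $v'\in\mathbb R^m$ be obtained by deleting the coordinates $a,b$. This map is an isomorphism from $W$ to $\mathbb R^m$; let $\iota$ be its inverse. Then
$$v=\iota(v')+\lambda^{-1}(v\cdot f)(\delta_a-\delta_b)\qquad(v\in H).\tag{4}$$
Define positive definite matrices $G,J$ by $\|\iota u\|_Q^2=u^{\top}G^{-1}u$ and $\|\iota u\|_P^2=u^{\top}Ju$. The $\mu_j$ are the eigenvalues of $GJ$. Put
$$K=\tau_1G+s\tau_2\,GJG,\qquad \Sigma=s^2\tau_2\,GJG,\qquad \gamma=(2\pi)^{-(m+1)/2}\prod_xQ(x)^{-1/2}.$$
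The matrix $K$ is positive definite, and $sK=s\tau_1G+\Sigma$.

**Lemma 4.**

(a) $\gamma\det(2\pi G)^{1/2}=\lambda(2\pi V)^{-1/2}$.

(b) The derivative of $R\mapsto Q_R$ at $P$ is $\iota\Delta$, where $\Delta:H\to\mathbb R^m$ satisfies
$$\langle\iota\Delta\xi,w\rangle_Q=s\langle\xi,w\rangle_P\qquad(w\in W).$$
Hence $\Delta\iota=sGJ$. If $\xi$ is standard Gaussian in $(H,\|\cdot\|_P)$, then $\Delta\xi\sim N(0,s^2GJG)$.

(c) As $R\to P$ and $n\to\infty$, the form $A_R/\kappa$ converges to a positive definite form $\bar A$ on $H$, and $\bar A(\iota u)=u^{\top}K^{-1}u$.

*Proof.* (a) The Gram determinant of $(\delta_x-\delta_b)_{x\ne b}$ under $\langle\cdot,\cdot\rangle_Q$ is $1/\prod_xQ(x)$. By (4), a change of basis of determinant one replaces these vectors by $\delta_a-\delta_b$ and the images under $\iota$ of the standard basis. The unit normal to $W$ in $H$ is $Q(f-E)/\sqrt V$, so $\delta_a-\delta_b$ has distance $\lambda/\sqrt V$ from $W$. Thus $1/\prod_xQ(x)=\lambda^2/(V\det G)$, which is (a).

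(b) Let $\dot Q$ be the derivative in direction $\xi$. Since $D(Q_R\|P_0)$ is constant, $\dot Q\in W$. Differentiating $Q_R\propto P_0^{1-s_R}R^{s_R}$ shows that $\dot Q/Q-s\xi/P$ lies in the span of $1$ and $f$. Pairing with $w\in W$ gives the identity. The other assertions are its coordinate forms.

(c) Substituting $\kappa w$ for $w$ shows that $A_R/\kappa$ converges to
$$\bar A(v)=\max_{w\in W}\{2\langle v,w\rangle_Q-\tau_1\|w\|_Q^2-s\tau_2\|w\|_P^2\}+(v\cdot f)^2 .$$
Both terms are nonnegative, and the second is positive off $W$. At $v=\iota u$, the first equals $u^{\top}G^{-1}(\tau_1G^{-1}+s\tau_2J)^{-1}G^{-1}u=u^{\top}K^{-1}u$. ∎

### 3.2 Probabilities of types

Put $g_R(T)=n^{(m+1)/2}p_R(T)$. We use three standard consequences of Stirling's formula, Pinsker's inequality and the bound $p_R(T)\le e^{-nD(T\|R)}$. They hold uniformly for $R$ in compact subsets of the open simplex, and apply equally to the training type.

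- **(S1)** $g_R(T)\le Ce^{-cn|T-R|^2}$ for all $T$.
- **(S2)** For each $\eta>0$, $g_R(T)\le Ce^{-(1-\eta)n\|T-R\|_R^2/2}$ whenever $|T-R|$ is below a constant depending on $\eta$.
- **(S3)** $g_R(T)=(2\pi)^{-(m+1)/2}\prod_xR(x)^{-1/2}\,e^{-n\|T-R\|_R^2/2}+o(1)$ for bounded $\sqrt n\,|T-R|$.

Define $l=l(T)$ by
$$p_0(T)=\varepsilon_n\,\kappa^{m/2}n^{-m}e^{-l(T)}.\tag{5}$$
Since $p_0(T)=e^{-nD(T\|P_0)+O(\log n)}$, we have, uniformly in $T$,
$$l(T)=n\big(D(T\|P_0)-E\big)+o(\sqrt n).\tag{6}$$
Moving one count from $y$ to $x$ gives
$$l\Big(T+\frac{\delta_x-\delta_y}n\Big)-l(T)=\log\frac{(T(x)+1/n)P_0(y)}{T(y)P_0(x)}.\tag{7}$$

By (1), $p_P=p_0^{-\rho}p_Q^{1/s}e^{-n(E_1+\rho E)}$. Substituting (5) gives the exact identity
$$p_P(T)=Z_n(P)\,n^{-m/2}e^{\rho l(T)}g_Q(T)^{1/s},\tag{8}$$
where
$$Z_n(P)=n^{-1/(2s)}(\varepsilon_ne^{nE})^{-\rho}e^{-nE_1}(n/\kappa)^{m\rho/2}.$$
Finally, put $\chi_n=\Gamma_{n,k}\beta_n/Z_n$. Explicitly,
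$$\chi_n=\rho^{-1}(2\pi V)^{-1/(2s)}\prod_j\Big(\frac\kappa n+s\mu_j\frac\kappa k\Big)^{\rho/2}.$$
Hence, as $R\to P$ and $n\to\infty$,
$$\chi_n(R)\to\chi:=\rho^{-1}(2\pi V)^{-1/(2s)}\Big(\frac{\det K}{\det G}\Big)^{\rho/2}.\tag{9}$$

**Lemma 5.** For $t\ge-nE/4$, we have $P_0^n(l>t)\le C\varepsilon_n\kappa^{m/2}e^{-t}$.

*Proof.* By (6), $l(T)>t$ implies $D(T\|P_0)\ge E/3$. So there are letters $x\ne y$ with $T(x)\ge e^{E/3}P_0(x)$ and $T(y)\le P_0(y)$.

Moving a count from $y$ to $x$ preserves these two inequalities, and by (7) it increases $l$ by at least $E/3$. Therefore, on each line in direction $\delta_x-\delta_y$, the sum of $e^{-l}$ over such types is at most $e^{-t}/(1-e^{-E/3})$. For each pair $(x,y)$ there are at most $(n+1)^m$ lines. Now apply (5). ∎

### 3.3 Sums over types

Let $\mathcal N$ be a small closed ball about $Q$, inside the open simplex, on which
$$\log\frac{T(a)P_0(b)}{T(b)P_0(a)}\ge\lambda/2.\tag{10}$$
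Given a scale $N=N_n\in[1,n]$ and a centre $Q_n\in\mathcal N$, assign to each type $T\in\mathcal N$ the coordinates $(u,l)$, where $u=\sqrt N(T-Q_n)'$. Write
$$\mathcal S_N[F]=N^{m/2}n^{-m}\sum_{T\in\mathcal N}F(T).$$

**Lemma 6.**

(a) For every unit cube $U\subset\mathbb R^{m+1}$, we have $\mathcal S_N[\mathbf 1\{(u,l)\in U\}]\le C$.

(b) Suppose $N\to\infty$, $Q_n\to Q$ and $D(Q_n\|P_0)=E$. Then $\sqrt N(T-Q_n)=\iota u+o(1)$, uniformly over $T\in\mathcal N$ with $(u,l)$ bounded.

(c) Suppose in addition that $P$ is nonlattice. Let $|F_n(T)|\le Ce^{-c(|u|+|l|)}$. Assume that, for almost every $(u,l)$, we have $F_n(T_n)\to F(u,l)$ whenever the coordinates of $T_n\in\mathcal N$ tend to $(u,l)$ along a subsequence. Then
$$\mathcal S_N[F_n]\to\lambda^{-1}\iint F(u,l)\,du\,dl .$$

*Proof.* (a) The coordinate $u$ lies on a grid of spacing $\sqrt N/n\le1$, so it takes at most $(2n/\sqrt N)^m$ values in a unit cube. The types with a given $u$ lie on a line in direction $\delta_a-\delta_b$. By (7) and (10), $l$ increases by at least $\lambda/2$ at each step along this line.

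(b) By (4), $T=T^\circ+\theta(\delta_a-\delta_b)$ for some $\theta$, where $T^\circ=Q_n+\iota u/\sqrt N$. The derivative of $D(\cdot\|P_0)$ at $Q$ vanishes on $W$, so $D(T^\circ\|P_0)=E+o(N^{-1/2})$. By (6), $D(T\|P_0)=E+o(n^{-1/2})$. The left side of (10) is the derivative of $D(\cdot\|P_0)$ in direction $\delta_a-\delta_b$. Hence $\theta=o(N^{-1/2})$.

(c) Let $\nu_n$ be the measure giving mass $N^{m/2}n^{-m}$ to the coordinates of each type in $\mathcal N$. By (a), every subsequence has a vaguely convergent subsequence. Let $\nu$ be a limit.

By (b), types with bounded coordinates tend to $Q$. By (7), moving a count from $y$ to $x$ shifts their coordinates by $(0,f(x)-f(y))+o(1)$. So $\nu$ is invariant under each shift $(0,f(x)-f(y))$. Since $P$ is nonlattice, $\nu$ is invariant under all shifts of $l$. Thus $\nu=\nu_1(du)\,dl$ for some measure $\nu_1$.

To identify $\nu_1$, let $\psi(l)=(1-|l|/\lambda)_+$. Then $\int\psi=\lambda$ and $\sum_{j\in\mathbb Z}\psi(l+j\lambda)=1$. On each line with $u$ bounded, (6) and (10) show that $l$ runs from below $-cn$ to above $cn$. Its steps are bounded, and they equal $\lambda+o(1)$ while $l$ is bounded. The sum of $\psi(l)$ along the line is therefore $1+o(1)$, uniformly for bounded $u$.

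Taking Riemann sums in $u$ gives $\int\zeta(u)\psi(l)\,d\nu_n\to\int\zeta(u)\,du$ for every continuous, compactly supported $\zeta$. Hence $\nu_1=du/\lambda$, and $\nu_n\to\lambda^{-1}du\,dl$ vaguely.

On any fixed cube, the claimed convergence now follows from the extended continuous mapping theorem [12, Theorem 18.11]. By (a) and the bound on $F_n$, the contribution outside a large cube is uniformly small. ∎

## 4. Proof of Theorem 1

The classifier rejects when $l(T)>t_n+q(T)$, where $t_n=t_n(\hat P)$ is the smallest threshold of level $\varepsilon_n$. By (9), we must show that $\mathrm{err}_1/Z_n$ is bounded, and that it tends to $\chi$ when $k\to\infty$ and $P$ is nonlattice.

### Step 1. A bound for every training sequence

Since $q\ge0$, Lemma 5 gives $t_n\le\frac m2\log\kappa+C$. Acceptance therefore implies
$$l\le\tfrac{3m}2\log\kappa+C.\tag{11}$$
By (8) and (S1), accepted types outside $\mathcal N$ contribute $o(Z_n)$ to the type-II error.

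Inside $\mathcal N$, apply (8), (S1) and Lemma 6(a) with scale $n$ and centre $Q$. This shows that the conditional type-II error, given any training sequence, is at most $C\kappa^{3m\rho/2}Z_n$. The theorem follows for bounded $k$.

Assume from now on that $k\to\infty$. Let $\mathcal K\subset\mathcal A$ be a small closed ball about $P$ such that, for $R\in\mathcal K$, the distance $|Q_R-Q|$ is at most half the radius of $\mathcal N$. Both balls are taken as small as Step 3 requires. The event $\hat P\notin\mathcal K$ has probability at most $Ce^{-ck}$. Since $\kappa\le k$, it contributes $o(Z_n)$.

It remains to treat $\hat P\in\mathcal K$ and $T\in\mathcal N$.

### Step 2. The threshold

Let $\hat P\in\mathcal K$, and use scale $\kappa$ and centre $\hat Q$. By Lemma 4(c), $A_{\hat P}(v)\ge c\kappa|v|^2$. In particular, $q=m\log\kappa$ outside $\mathcal N$. For fixed $t$, (5) and Lemma 5 give
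$$\frac{P_0^n(l>t+q)}{\varepsilon_n}=\mathcal S_\kappa\Big[e^{-l}\,\mathbf 1\{l>t+\tfrac12A_{\hat P}(T-\hat Q)\}\Big]+O(\kappa^{-m/2}e^{-t}).$$
The summand is at most $e^{-t}e^{-|l-t|/2-c|u|^2}$. By Lemma 6(a), the right side is at most $Ce^{-t}$. Hence
$$t_n\le C\qquad\text{for all }\hat P\in\mathcal K.\tag{12}$$

Suppose $P$ is nonlattice, and take any sequence of training types tending to $P$. By Lemmas 4(c) and 6(b,c), the right side tends to $\lambda^{-1}e^{-t}\det(2\pi K)^{1/2}$. This limit is strictly decreasing in $t$, so
$$t_n\to t^*:=\log\big(\det(2\pi K)^{1/2}/\lambda\big).\tag{13}$$

### Step 3. Domination

Put
$$z=\sqrt n(T-Q)',\qquad \xi=\sqrt k(\hat P-P),\qquad \omega=\sqrt{\tau_1}\,z-\sqrt{\tau_2}\,\Delta\xi,$$
$$\Psi=\frac{z^{\top}G^{-1}z}{2s}+\frac{\|\xi\|_P^2}2.$$
Under the Gaussian law on $(z,\xi)$ with density proportional to $e^{-\Psi}$, Lemma 4(b) gives $\omega\sim N(0,sK)$. A linear map cannot increase the Mahalanobis norm, so $\frac12\omega^{\top}(sK)^{-1}\omega\le\Psi$. Equivalently,
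$$\tfrac\rho2\,\omega^{\top}K^{-1}\omega\le(1-s)\Psi.\tag{14}$$
The factor $1-s$ is less than one for every value of $k/n$. This is why no threshold on $k/n$ is needed.

Write $\Pr(\hat P)$ for the probability of the training type. We claim that, for accepted pairs $(T,\hat P)\in\mathcal N\times\mathcal K$,
$$\Pr(\hat P)\,e^{\rho l}g_Q(T)^{1/s}\le Ck^{-(m+1)/2}e^{-c(|l|+|z|^2+|\xi|^2)}.\tag{15}$$
For $l\le0$, this follows from (S1).

Let $l>0$ and fix a small $\eta>0$. By (6) and (11),
$$(T-Q)\cdot f=D(T\|P_0)-E-D(T\|Q)=o(n^{-1/2})+O(|T-Q|^2).$$
If the two balls are small enough, (4) and Lemma 4(b,c) give
$$|\sqrt n(T-Q)-\iota z|\le\eta|z|+1,\qquad |\sqrt k(\hat Q-Q)-\iota\Delta\xi|\le\eta|\xi|,\qquad A_{\hat P}/\kappa\le(1+\eta)\bar A.\tag{16}$$
It follows that $q(T)\le\frac12\omega^{\top}K^{-1}\omega+C_0\eta\Psi+C$, where $C_0$ does not depend on $\eta$. For small $\eta$, acceptance together with (12) and (14) gives
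$$\rho l\le(1-2s/3)\Psi+C.$$
For small $\eta$ and small balls, (S2) and the first inequality of (16) also give
$$\Pr(\hat P)\,g_Q(T)^{1/s}\le Ck^{-(m+1)/2}e^{-(1-s/3)\Psi}.$$
So the left side of (15) is at most $Ck^{-(m+1)/2}e^{-s\Psi/3}$. Since $0<l\le C(\Psi+1)$, this proves (15).

Now use (8). Sum (15) over $T$ by Lemma 6(a), with scale $n$ and centre $Q$. Then sum over $\xi$, which lies on an $(m+1)$-dimensional grid of spacing $k^{-1/2}$. We obtain $\mathrm{err}_1=O(Z_n)$, the first assertion. The same summation shows that pairs in $\mathcal N\times\mathcal K$ with $|\xi|>M$ contribute at most $Ce^{-cM^2}Z_n$.

### Step 4. The constant

Let $P$ be nonlattice, and take training types with $\xi_n\to\xi$. By (S3), $\Pr(\hat P)\asymp k^{-(m+1)/2}$, so (15) supplies the domination required in Lemma 6(c).

If the coordinates $(z,l)$ of $T$ converge, Lemmas 4 and 6(b) and (S3) give
$$q(T)\to\tfrac12\omega^{\top}K^{-1}\omega,\qquad g_Q(T)\to\gamma e^{-z^{\top}G^{-1}z/2}.$$
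By (8), (13) and Lemma 6(c), the conditional type-II error divided by $Z_n$ tends to
$$\frac{\gamma^{1/s}}{\lambda\rho}\int\exp\Big(-\frac{z^{\top}G^{-1}z}{2s}+\rho t^*+\frac\rho2\,\omega^{\top}K^{-1}\omega\Big)\,dz.$$

This holds along every convergent sequence $\xi_n$. We may therefore average over $\xi$, using the central limit theorem and the tail bound from Step 3. With $\omega\sim N(0,sK)$,
$$\frac{\mathrm{err}_1}{Z_n}\to\frac{\gamma^{1/s}}{\lambda\rho}\,e^{\rho t^*}\det(2\pi sG)^{1/2}\ \mathbb E\,e^{\rho\,\omega^{\top}K^{-1}\omega/2}.$$
The expectation is $(1-\rho s)^{-m/2}=s^{-m/2}$. By (13), the limit equals
$$\rho^{-1}\Big(\frac{\gamma\det(2\pi G)^{1/2}}\lambda\Big)^{1/s}\Big(\frac{\det K}{\det G}\Big)^{\rho/2}.$$
This is $\chi$ by Lemma 4(a). ∎

## 5. Proof of Theorem 2

We use a local Bayesian argument in the manner of Hájek and Le Cam; see [12, Chapter 8].

Let $k\to\infty$ and suppose that (3) fails. Then for some $\eta>0$, along a subsequence,
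$$\mathrm{err}_1(\phi_n,R)\le(1-\eta)\Gamma_{n,k}(R)\beta_n(R)\qquad\text{for all }R\in\mathcal B.\tag{17}$$
Averaging over permutations of each sample changes neither error, so we may assume $\phi_n=\phi_n(T,\hat P)$.

Choose a nonlattice Lebesgue density point $P\in\mathcal B$, and use the notation of Section 3. If $\tau_2=0$, then $\Gamma_{n,k}(P)\to1$, and (17) contradicts $\mathrm{err}_1\ge\beta_n^*\sim\beta_n$. So assume $\tau_2>0$. Then $\Sigma$ is positive definite.

### Step 1. A local family of alternatives

The map $\Phi(R)=(Q_R',\,R\cdot f)$ has derivative $\xi\mapsto(\Delta\xi,\xi\cdot f)$ at $P$. This is invertible by Lemma 4(b), so $\Phi$ is a local diffeomorphism.

Fix $M>0$ and let $I=[-M,M]^m$. Diffeomorphisms preserve density points. By Fubini's theorem, there are $\theta_n\in[0,1]$ such that the distributions
$$R_h=\Phi^{-1}\big(\Phi(P)+\kappa^{-1/2}(h,\theta_n)\big),\qquad h\in I,$$
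belong to $\mathcal B$ for all $h$ outside a set of measure $o(1)$.

Write $Q_h,s_h,\rho_h$ for the quantities attached to $R_h$. Then $Q_h'=Q'+h/\sqrt\kappa$ exactly. Also, uniformly on $I$,
$$\sqrt k(R_h-R_0)\to v_h:=\tau_2^{-1/2}\,\iota\big((sGJ)^{-1}h\big).$$

Let $\Lambda_h$ be the likelihood ratio of $R_h^k$ to $R_0^k$. Put $\xi=\sqrt k(\hat P-R_0)$ and $y=\sqrt{\tau_2}\,\Delta\xi$. Under $R_0^k$, the vector $\xi$ is asymptotically standard Gaussian in $(H,\|\cdot\|_P)$, so $y$ converges in law to $N(0,\Sigma)$.

Lemma 4(b) gives $\langle\xi,v_h\rangle_P=y^{\top}\Sigma^{-1}h$ and $\|v_h\|_P^2=h^{\top}\Sigma^{-1}h$. Taylor expansion then gives, uniformly for $h\in I$ and bounded $\xi$,
$$\Lambda_h=e^{\langle\xi,v_h\rangle_P-\|v_h\|_P^2/2+o(1)}=(1+o(1))\frac{\varphi_\Sigma(y-h)}{\varphi_\Sigma(y)}.\tag{18}$$

### Step 2. A truncated risk

Fix $L>0$. Put $u=\sqrt\kappa(T-Q)'$ and $\mathcal W=\{T\in\mathcal N:u\in I,\ |l|\le L\}$. Define
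$$\mathcal R(h)=\mathbb E_{R_h^k}\sum_{T\in\mathcal W}\Big[(1-s)\,\phi_n\,\frac{p_0(T)}{\varepsilon_n}+s\,(1-\phi_n)\,\frac{p_{R_h}(T)}{\Gamma_{n,k}(R_h)\beta_n(R_h)}\Big].$$
When $R_h\in\mathcal B$, the level constraint and (17) give $\mathcal R(h)\le1-s\eta$.

Moreover, $\mathcal R$ is bounded on all of $I$, uniformly in $n$. For the first term, use (5) and Lemma 6(a) at scale $\kappa$. For the second, use (8), (9), (S1) and Lemma 6(a) at scale $n$ with centre $Q_h$. Therefore
$$\limsup_n\int_I\mathcal R(h)\,dh\le(1-s\eta)|I|.\tag{19}$$

Changing measure to $R_0^k$ and minimizing pointwise over $\phi_n$ gives
$$\int_I\mathcal R(h)\,dh\ge\mathbb E_{R_0^k}\,\mathcal S_\kappa\Big[\mathbf 1_{\mathcal W}\min\{(1-s)e^{-l}U_0,\ sU_1(T)\}\Big],\tag{20}$$
where, by (5) and (8),
$$U_0=\int_I\Lambda_h\,dh,\qquad U_1(T)=\Big(\frac n\kappa\Big)^{m/2}\int_I\Lambda_h\,\frac{e^{\rho_hl}g_{Q_h}(T)^{1/s_h}}{\chi_n(R_h)}\,dh.$$

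### Step 3. The limit in $n$

In $U_1$, substitute $h=u-\sqrt{\kappa/n}\,z$. Then $z=\sqrt n(T-Q_h)'$, and the Jacobian cancels $(n/\kappa)^{m/2}$.

Suppose that $\xi$ and $(u,l)$ converge, with the limit of $u$ in the interior of $I$. For fixed $z$, Lemma 6(b) at scale $n$ with centre $Q_h$, together with (S3), gives $g_{Q_h}(T)\to\gamma e^{-z^{\top}G^{-1}z/2}$. The bound (S1) provides domination in $z$. By (9) and (18),
$$U_0\to\frac{\zeta_0(y)}{\varphi_\Sigma(y)},\qquad U_1\to c_1e^{\rho l}\,\frac{\zeta_1(u,y)}{\varphi_\Sigma(y)},$$
where $c_1=\chi^{-1}\gamma^{1/s}\det(2\pi sG)^{1/2}$ and
$$\zeta_0(y)=\int_I\varphi_\Sigma(y-h)\,dh,$$
$$\zeta_1(u,y)=\int\varphi_{sG}(z)\,\varphi_\Sigma(y-u+\sqrt{\tau_1}z)\,\mathbf 1\{u-\sqrt{\tau_1}z\in I\}\,dz.$$

Apply Lemma 6(c) to the sum in (20), along each convergent sequence of values of $\xi$. Then apply Fatou's lemma to the expectation, using an almost surely convergent representation of $\xi$. Together with (19), this gives
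$$1-s\eta\ge\frac1{\lambda|I|}\int_Idu\int dy\int_{-L}^Ldl\ \min\{(1-s)e^{-l}\zeta_0(y),\ sc_1e^{\rho l}\zeta_1(u,y)\}.$$

### Step 4. Removing the truncation

Substitute $u=Mx$ and $y=u-\omega$. For fixed $x\in(-1,1)^m$ and fixed $\omega$, as $M\to\infty$ we have $\zeta_0\to1$. We also have $\zeta_1\to\varphi_{sK}(\omega)$, because $s\tau_1G+\Sigma=sK$. Letting $M\to\infty$ by Fatou's lemma, and then $L\to\infty$, gives
$$1-s\eta\ge\frac1\lambda\iint\min\{(1-s)e^{-l},\ sc_1\varphi_{sK}(\omega)e^{\rho l}\}\,dl\,d\omega.$$

For $r>0$, splitting the integral at the crossing point gives
$$\int_{\mathbb R}\min\{(1-s)e^{-l},\ sre^{\rho l}\}\,dl=(r/\rho)^s.$$
By (9) and Lemma 4(a),
$$\Big(\frac{c_1\varphi_{sK}(\omega)}\rho\Big)^s=(2\pi V)^{1/2}\gamma\Big(\frac{\det G}{\det K}\Big)^{1/2}e^{-\omega^{\top}K^{-1}\omega/2}=\lambda\,\varphi_K(\omega).$$
Hence $1-s\eta\ge\int\varphi_K=1$, a contradiction. This proves (3).

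### Step 5. The remaining assertions

Suppose the ratio in (3) has $\limsup$ below $1$ on a subset of $\mathcal B$ of positive measure. By countable additivity, there are $\eta>0$, $n_0$ and a smaller set of positive measure on which (17) holds for all $n\ge n_0$. This contradicts (3) for that set.

Finally, let $k_n$ be arbitrary, and suppose the supremum in (3) tends to $0$ along a subsequence. By (3), we may take $k$ bounded along it. Shrink $\mathcal B$ to a compact set of positive measure, so that $\rho$ is bounded on it.

For $\tilde k\ge k$, regard $\phi_n$ as a classifier with $\tilde k$ training samples that ignores the extra ones. We have $\Gamma_{n,k}\le\tilde k^{m\rho/2}\Gamma_{n,\tilde k}$. If $\tilde k\to\infty$ slowly enough, the supremum computed with $\Gamma_{n,\tilde k}$ still tends to $0$. This contradicts (3). ∎

## 6. Proof of Corollary 3

1. Take $\varepsilon_n=n^{-1/2}e^{-nE}$. Then $\beta_n$ is a constant multiple of $n^{-1/2}e^{-nE_1}$, and $\Gamma_{n,k}$ is bounded. Apply Theorem 1.

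2. Suppose (2) holds on a set of positive measure. Then it holds, for large $n$, with one constant $C$ on a compact subset $\mathcal B$ of positive measure. Theorem 2 with $\varepsilon_n=Cn^{-1/2}e^{-nE}$ shows that $\inf_{\mathcal B}\Gamma_{n,k}$ stays bounded. On $\mathcal B$, the quantities $s$, $\rho$ and $\mu_j$ are bounded away from zero. Hence $n/k$ is bounded.

3. If $k/n\to\infty$, then $\Gamma_{n,k}\to1$ and Theorem 1 applies. Conversely, suppose $\mathrm{err}_1\sim\beta_n^*$ on a set of positive measure. By Egorov's theorem, $\mathrm{err}_1/\beta_n\to1$ uniformly on a compact subset $\mathcal B$ of positive measure. As in part 2, $n/k$ is bounded, so $k\to\infty$. Now (3) gives $\inf_{\mathcal B}\Gamma_{n,k}\to1$, which forces $n/k\to0$. ∎

## References

[1] P. Boroumand and A. Guillén i Fàbregas, *Universal Neyman–Pearson classification with a known hypothesis*, arXiv:2206.11700. Journal version: *Universal Neyman–Pearson classification with a partially known hypothesis*, Information and Inference 13 (2024), iaae010. Theorem numbers refer to the arXiv version.

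[2] W. Hoeffding, *Asymptotically optimal tests for multinomial distributions*, Ann. Math. Statist. 36 (1965).

[3] W. C. M. Kallenberg, *Chernoff efficiency and deficiency*, Ann. Statist. 10 (1982).

[4] K. V. Harsha, J. Ravi and T. Koch, *On the second-order asymptotics of the Hoeffding test and other divergence tests*, arXiv:2403.03537.

[5] Y.-W. Huang and P. Moulin, *Strong large deviations for composite hypothesis testing*, Proc. IEEE ISIT (2014).

[6] E. Vera-Sigüenza and A. R. Esposito, *Finite sample bounds for composite hypothesis testing*, arXiv:2608.28068.

[7] M. Bell and Y. Kochman, *On universality and training in binary hypothesis testing*, arXiv:2004.01744.

[8] M. Feder and N. Merhav, *Universal composite hypothesis testing: a competitive minimax approach*, IEEE Trans. Inform. Theory 48 (2002).

[9] R. R. Bahadur and R. Ranga Rao, *On deviations of the sample mean*, Ann. Math. Statist. 31 (1960).

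[10] C. Stone, *A local limit theorem for nonlattice multi-dimensional distribution functions*, Ann. Math. Statist. 36 (1965).

[11] L. L. Campbell, *A coding theorem and Rényi's entropy*, Information and Control 8 (1965).

[12] A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.
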